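\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Birationality and Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, in full generality, of Clarke's theorem that multiple mirror nef-partitions define birational Calabi-Yau complete intersections. The birational map and its inverse each come from a square system of linear equations. One positive relation among the lattice points of a reflexive polytope shows that both systems are non-degenerate.
\end{abstract}

\section{Introduction.}

This paper gives a short proof that the Calabi-Yau families attached to multiple mirror nef-partitions are birational (Theorem \ref{theorem:nef}). The result is due to Clarke \cite[Theorem 5.7]{Clarke}, and we obtain it with no added hypotheses. It follows from a statement about Laurent polynomials (Theorem \ref{theorem:exchange}): two suitably related ways of distributing a set of monomials among $r$ polynomials differ by a birational change of variables.

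Borisov \cite{Borisov} builds mirror pairs of complete intersections from dual nef-partitions. Batyrev-Nill noticed that translating the polytopes on one side can change the family on the other, and asked whether the resulting ``multiple mirrors'' are birational \cite[Question 5.2]{Batyrev-Nill}. Their companion conjecture on derived categories was proved, at the level of stacks, by Favero-Kelly \cite{Favero-Kelly}.

Li \cite{Li} compared both complete intersections with a determinantal variety, and proved birationality under hypotheses of irreducibility and dimension. Clarke removed these hypotheses. He passes to the total spaces of two vector bundles, cuts a matrix into blocks according to a directed graph, and realizes open subsets of the two complete intersections as the base of one torsor. The hard step is to show that these subsets are not empty. For this he coarsens the nef-partitions, deduces that the components of the graph are strongly connected, and applies the Perron-Frobenius theorem to each block.

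A related theorem for Givental/Hori-Vafa mirrors was later proved by Prince \cite[Theorem 1.1]{Prince}. It has the shape of Theorem \ref{theorem:exchange}, for the ray generators of a toric Fano manifold with all coefficients equal to $1$, and it also controls the volume form. The proof again treats the components of a graph one at a time. It builds two chains of mutations and matches them by enumerating the terms they produce.

Our argument rests on two observations. First, the equations to be solved depend linearly on the translation vectors $n_k$. A basis of their span therefore picks out a square system, and no graph, blocks or quotient are needed. Second, a relation $\sum c_m m=0$ with positive coefficients makes the identity of the torus a solution, and there the system is non-degenerate because a sum of squares is positive. This computation (Proposition \ref{prop:point}) replaces the whole of the hard step. The proof ends with Section \ref{section:nef}; the last section only compares statements.

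{\bf Attribution.}
The map we construct is Clarke's, as Section \ref{section:remarks} verifies, and the idea of reading one set of equations as a linear system in two ways is already in \cite{Li}. Relation (\ref{eq:labels}) appears in both \cite{Clarke} and \cite{Prince}, and working on the whole torus follows \cite{Prince}. The irreducibility argument in Theorem \ref{theorem:nef} is the standard one, which Clarke credits to Donagi. The sum of squares in Proposition \ref{prop:point} is familiar as the Dirichlet form of a stationary Markov chain, and as the Hessian at the conifold point in Galkin \cite{Galkin}. Our contribution is the shorter proof that the two observations make possible.

\section{Tori in brief.}

We work over $\mathbf{C}$ and use only the following standard material, for which see Cox-Little-Schenck \cite[\S\S 1.1, 4.3, 6.1, 6.2]{CLS}.

{\bf Characters and one-parameter subgroups.}
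Let $M$ and $N$ be dual lattices of rank $d$, and let $T=\operatorname{Hom}(M,\mathbf{C}^*)$. The value of the character $m\in M$ at $y\in T$ is written $y^m$. An element $n\in N$ gives a one-parameter subgroup $\lambda\mapsto\lambda^n$ of $T$, with $(\lambda^n)^m=\lambda^{\langle m,n\rangle}$.

{\bf Polytopes and line bundles.}
Let $\Delta_1,\dotsc,\Delta_r\subseteq M_\mathbf{R}$ be lattice polytopes whose sum has dimension $d$. The sum defines a projective toric variety $Y\supseteq T$. Each $\Delta_k$ defines a globally generated line bundle $\mathcal{L}_k$ on $Y$, trivialized over $T$, whose global sections have the basis $y^m$, $m\in\Delta_k\cap M$.

\section{Data, assumptions and rescaling.}
\label{section:data}

This section isolates the two properties of multiple mirrors that we use, and derives the identity on which the proof runs.

\subsection{Data and assumptions.}

The data consist of
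\begin{itemize}
\item a finite list $A$ of elements of $M$ (repetitions are allowed),
\item two labels $a(m),b(m)\in\{1,\dotsc,r\}$ for each $m\in A$, and
\item vectors $n_1,\dotsc,n_r\in N$.
\end{itemize}
For coefficients $c=(c_m)$ in $C_A=(\mathbf{C}^*)^A$, the two labels sort the same terms into two systems of Laurent polynomials:
$$
f_k(y)=\sum_{a(m)=k}c_m y^m,\qquad g_k(z)=\sum_{b(m)=k}c_m z^m\qquad(1\le k\le r).
$$
These are functions on $T\times C_A$, though we leave $c$ out of the notation.

{\bf Assumption 1.} For all $m\in A$ and all $k$, we have $\langle m,n_k\rangle=\delta_{a(m),k}-\delta_{b(m),k}$. Equivalently,
\begin{equation}
\label{eq:labels}
\Big\langle m,\sum_k v_kn_k\Big\rangle=v_{a(m)}-v_{b(m)}\qquad\text{for all }v\in\mathbf{R}^r.
\end{equation}

{\bf Assumption 2.} Every vector in $M_\mathbf{R}$ is a non-negative combination of elements of $A$.

\medskip
The first assumption is in force throughout. The second enters only through Proposition \ref{prop:point}.

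\subsection{Rescaling.}

Let $x\in(\mathbf{C}^*)^r$ act on $T$ by $x\cdot y=x_1^{n_1}\dotsm x_r^{n_r}\,y$. Write $\partial_k$ for the derivation with $\partial_k y^m=\langle m,n_k\rangle y^m$. If $z=x\cdot y$, then Assumption 1 gives $z^m=y^m x_{a(m)}/x_{b(m)}$. So we may define
$$
w_m=c_m\,x_{a(m)}\,y^m=c_m\,x_{b(m)}\,z^m
\qquad\text{and}\qquad
E_k=\sum_{m\in A}\langle m,n_k\rangle\,w_m .
$$

\begin{prop}{\bf (three expansions)}
For $z=x\cdot y$ and every $k$,
\begin{equation}
\label{eq:three}
E_k\;=\;\sum_{l=1}^r x_l\,\partial_kf_l(y)\;=\;\sum_{l=1}^r x_l\,\partial_kg_l(z)\;=\;x_k\big(f_k(y)-g_k(z)\big).
\end{equation}
\end{prop}
\begin{proof}
Grouping the terms of $E_k$ by $a(m)$ gives the first expansion, and grouping them by $b(m)$ gives the second. By Assumption 1, $E_k=\sum_{a(m)=k}w_m-\sum_{b(m)=k}w_m$, which is the third.
\end{proof}

{\bf Batyrev-Nill's Example 5.1: the data.}
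Here $M=\mathbf{Z}^2$, $r=2$, and we take $n_1=(0,1)=-n_2$. Put
$$
u(y_1)=c_{(-1,1)}y_1^{-1}+c_{(0,1)}+c_{(1,1)}y_1,\qquad h(y_1)=c_{(-1,0)}y_1^{-1}+c_{(1,0)}y_1,
$$
and $\gamma=c_{(0,-1)}$. The two systems are
$$
(f_1,f_2)=\big(y_2u(y_1),\ h(y_1)+\gamma/y_2\big),\qquad (g_1,g_2)=\big(\gamma/z_2,\ h(z_1)+z_2u(z_1)\big).
$$

\section{Birationality.}
\label{section:birationality}

By (\ref{eq:three}), the conditions $f_k(y)=g_k(z)$ are linear in $x$ when $y$ is given, and also when $z$ is given. We now solve them in both directions.

Number the indices so that $n_1,\dotsc,n_s$ is a basis for the real span of the $n_k$. Since $E_k$ is linear in $n_k$, the equations $E_1=\dotsb=E_s=0$ imply that every $E_k$ vanishes. To have equally many unknowns, we restrict $x$ to
$$
G=\{x\in(\mathbf{C}^*)^r \mid x_{s+1}=\dotsb=x_r=1\}.
$$
The first two expansions then give inhomogeneous linear systems in $x_1,\dotsc,x_s$, with matrices
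$$
P(y)=\big(\partial_kf_l(y)\big)_{1\le k,l\le s}\qquad\text{and}\qquad Q(z)=\big(\partial_kg_l(z)\big)_{1\le k,l\le s}.
$$
(If $s=0$, their determinants are $1$.) Let $\Gamma$ be the locally closed set of $(x,y,c)\in G\times T\times C_A$ at which, with $z=x\cdot y$,
$$
E_1=\dotsb=E_s=0,\qquad \det P(y)\ne0,\qquad \det Q(z)\ne0 .
$$

\begin{prop}{\bf (two projections)}
\label{prop:projections}
The maps $(x,y,c)\mapsto(y,c)$ and $(x,y,c)\mapsto(z,c)$ identify $\Gamma$ with open subsets $U^{(1)}$ and $U^{(2)}$ of $T\times C_A$. The resulting isomorphism $\phi\colon U^{(1)}\to U^{(2)}$ over $C_A$ satisfies $g_k\circ\phi=f_k$ for $k=1,\dotsc,r$.
\end{prop}
\begin{proof}
Where $\det P(y)\neq0$, Cramer's rule gives the unique solution $(x_1,\dotsc,x_s)\in\mathbf{C}^s$ of the first system as a regular function of $(y,c)$. Let $U^{(1)}$ be the open subset on which, in addition, no $x_l$ vanishes and $\det Q(x\cdot y)\ne0$. Then $\Gamma$ is the graph of this function over $U^{(1)}$.

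Since $y=x^{-1}\cdot z$, we can equally use $(x,z,c)$ as coordinates on $G\times T\times C_A$. The same argument, applied to the second system, gives $U^{(2)}$. Finally, every $E_k$ vanishes on $\Gamma$, so $f_k(y)=g_k(z)$ there by (\ref{eq:three}).
\end{proof}

\begin{prop}{\bf (a point of $\Gamma$)}
\label{prop:point}
Under Assumption 2, $\Gamma$ contains a point $(1,1,c)$ with every $c_m$ real and positive.
\end{prop}
\begin{proof}
Writing $-\sum_{m\in A}m$ as a non-negative combination of $A$ produces a relation
$$
\sum_{m\in A}c_m\,m=0\qquad\text{with all }c_m>0 .
$$
Take these coefficients, $x=1$ and $y=z=1$. Then $E_k=\langle\sum c_mm,n_k\rangle=0$ for all $k$. It remains to show that the real matrices $P=P(1)$ and $Q=Q(1)$ are invertible.

Let $0\ne v\in\mathbf{R}^s$. Set $v_k=0$ for $k>s$, and put $n=\sum v_kn_k$, which is non-zero. From the definitions,
$$
v^{\top}Pv=\sum_m c_m\,v_{a(m)}\langle m,n\rangle,\qquad
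v^{\top}Qv=\sum_m c_m\,v_{b(m)}\langle m,n\rangle .
$$
Add and subtract these, applying (\ref{eq:labels}) to $(v_k)$ and to $(v_k^2)$:
\begin{align*}
v^{\top}Pv+v^{\top}Qv&=\sum_m c_m\big(v_{a(m)}^2-v_{b(m)}^2\big)=\Big\langle\sum_m c_mm,\ \sum_k v_k^2n_k\Big\rangle=0,\\
v^{\top}Pv-v^{\top}Qv&=\sum_m c_m\langle m,n\rangle^2>0 .
\end{align*}
The inequality is strict because $A$ spans $M_\mathbf{R}$. Hence $v^{\top}Pv>0>v^{\top}Qv$, and neither matrix annihilates $v$.
\end{proof}

\begin{thm}{\bf (exchange of labels)}
\label{theorem:exchange}
Under Assumptions 1 and 2, $\phi$ is a birational automorphism of $T\times C_A$ over $C_A$, and $g_k\circ\phi=f_k$ for all $k$.
\end{thm}
\begin{proof}
The open sets of Proposition \ref{prop:projections} are non-empty by Proposition \ref{prop:point}, and $T\times C_A$ is irreducible.
\end{proof}

{\bf Batyrev-Nill's Example 5.1: the map.}
We have $s=1$, and the one equation is $x_1y_2u(y_1)-\gamma/y_2=0$. Thus
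$$
(z_1,z_2)=(y_1,\ x_1y_2)=\Big(y_1,\ \frac{\gamma}{y_2\,u(y_1)}\Big).
$$
For the positive relation take $\gamma=3$ and the other five coefficients equal to $1$. Then $P=3$ and $Q=-3$.

\section{Application to multiple mirror nef-partitions.}
\label{section:nef}

Two things remain. We check the assumptions for nef-partitions, and we show that no component of a general complete intersection is missed by $\phi$ or its inverse.

\subsection{Nef-partitions and their labels.}

{\bf Nef-partitions.}
A lattice polytope $\nabla\subseteq N_\mathbf{R}$ with $0$ in its interior is reflexive if
$$
\nabla^\vee=\{m\in M_\mathbf{R}\mid\langle m,n\rangle\ge-1\text{ for all }n\in\nabla\}
$$
is a lattice polytope. A nef-partition is a list of lattice polytopes $\nabla_1,\dotsc,\nabla_r$, each containing $0$ and different from $\{0\}$, whose sum is reflexive. Its dual, which is again a nef-partition \cite{Borisov}, consists of the polytopes
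$$
\Delta_l=\{m\in M_\mathbf{R}\mid\langle m,n\rangle\ge-\delta_{kl}\text{ for all $k$ and all }n\in\nabla_k\}.
$$

{\bf Multiple mirrors.}
Suppose two nef-partitions satisfy $\nabla^{(2)}_k=\nabla^{(1)}_k+n_k$, where $n_k\in N$ and $\sum n_k=0$. Their duals $\Delta^{(i)}_1,\dotsc,\Delta^{(i)}_r$, for $i=1,2$, are called multiple mirror nef-partitions. The sum $\nabla=\sum_k\nabla^{(i)}_k$ is independent of $i$. We take $A$ to be the set of non-zero lattice points of $\nabla^\vee$.

\begin{prop}{\bf (nef labels)}
\label{prop:labels}
For each $i$, the non-zero lattice points of $\Delta^{(i)}_1,\dotsc,\Delta^{(i)}_r$ partition $A$. The labels defined by $m\in\Delta^{(1)}_{a(m)}\cap\Delta^{(2)}_{b(m)}$ satisfy Assumption 1, and $A$ satisfies Assumption 2.
\end{prop}
\begin{proof}
For $0\ne m\in M$, let $\mu^{(i)}$ be the vector with entries
$$
\mu^{(i)}_k=-\min\langle m,\nabla^{(i)}_k\rangle\qquad(1\le k\le r).
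$$
These are non-negative integers, since $\nabla^{(i)}_k$ is a lattice polytope containing $0$. Their sum is $-\min\langle m,\nabla\rangle$, which is positive since $0$ is interior to $\nabla$. So $m\in\nabla^\vee$ exactly when $\mu^{(i)}$ is a standard basis vector, and $m\in\Delta^{(i)}_l$ exactly when it is the $l^{\text{th}}$ one. This gives the partition, and the equality $\mu^{(1)}_k-\mu^{(2)}_k=\langle m,n_k\rangle$ is Assumption 1. Assumption 2 holds because $\nabla^\vee$ is a neighborhood of $0$ and is the convex hull of $A\cup\{0\}$.
\end{proof}

\subsection{The two families.}

Let $Y^{(i)}$ and $\mathcal{V}^{(i)}=\mathcal{L}^{(i)}_1\oplus\dotsb\oplus\mathcal{L}^{(i)}_r$ be the toric variety and the bundle defined by the $\Delta^{(i)}_k$. By Proposition \ref{prop:labels}, the global sections of $\mathcal{V}^{(1)}$ and $\mathcal{V}^{(2)}$ are given on $T$ by
$$
(t_1+f_1,\dotsc,t_r+f_r)\qquad\text{and}\qquad(t_1+g_1,\dotsc,t_r+g_r),
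$$
where $t_k$ is the coefficient of the origin in the $k^{\text{th}}$ polytope. Both spaces of sections are thus $H=\mathbf{C}^A\times\mathbf{C}^r$, with coordinates $(c,t)$. This is the matching of coefficients used in \cite{Li,Clarke}. Let $C=C_A\times(\mathbf{C}^*)^r\subseteq H$, and let $Z^{(i)}\subseteq Y^{(i)}\times C$ be the zero scheme of the universal section.

The fibers $Z^{(i)}_p$ over $p\in C$ are the complete intersections to be compared. They can be reducible; in the running example a general fiber is two points. As usual, birational then means having isomorphic dense open subschemes.

\begin{thm}{\bf (birationality of multiple mirrors)}
\label{theorem:nef}
For any multiple mirror nef-partitions, $Z^{(1)}$ and $Z^{(2)}$ are irreducible, and they contain dense open subschemes $\Omega^{(1)}$ and $\Omega^{(2)}$ that are isomorphic over $C$. For all $p$ in a dense open subset of $C$, this isomorphism makes $Z^{(1)}_p$ and $Z^{(2)}_p$ birational.
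\end{thm}
\begin{proof}
Let $\Omega^{(i)}$ be the intersection of $Z^{(i)}$ with the open set $U^{(i)}\times(\mathbf{C}^*)^r$. The isomorphism $\phi\times\operatorname{id}$ pulls $t_k+g_k$ back to $t_k+f_k$, so it identifies $\Omega^{(1)}$ with $\Omega^{(2)}$ over $C$. At the point of Proposition \ref{prop:point}, each $f_k$ is a non-empty sum of positive numbers. Setting $t_k=-f_k$ there gives a point of $\Omega^{(1)}$. Hence neither $\Omega^{(i)}$ is empty.

The evaluation map $H\otimes\mathcal{O}_{Y^{(i)}}\to\mathcal{V}^{(i)}$ is surjective, so its kernel is a vector bundle on $Y^{(i)}$. The scheme $Z^{(i)}$ is the open part of this bundle lying over $C$. It is therefore irreducible of dimension $\dim C+d-r$, and $\Omega^{(i)}$ is dense in it.

It follows that $B^{(i)}=Z^{(i)}\setminus\Omega^{(i)}$ has dimension less than $\dim C+d-r$. By the theorem on the dimension of fibers, there is a dense open set of $p\in C$ for which every component of $B^{(1)}_p$ and of $B^{(2)}_p$ has dimension less than $d-r$. But $Z^{(i)}_p$ is cut out locally by $r$ equations in $Y^{(i)}$, so each of its components has dimension at least $d-r$. None of them can lie in $B^{(i)}_p$. Thus the isomorphic open subschemes $\Omega^{(1)}_p$ and $\Omega^{(2)}_p$ are dense in $Z^{(1)}_p$ and $Z^{(2)}_p$.
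\end{proof}

\section{Remarks on Clarke's other statements.}
\label{section:remarks}

Nothing above depends on this section. Here we check that our $\Omega$-sets are those of \cite{Clarke}, and that the other birationality statements of that paper follow as well.

{\bf The $\Omega$-sets.}
Suppose only that Assumption 1 holds and that $A$ spans $M_\mathbf{R}$. Fix $(c,t)$, and form the $r\times r$ matrix
$$
F_{kl}(y)=t_k\delta_{kl}+\sum_{a(m)=k,\ b(m)=l}c_my^m .
$$
It has one diagonal block for each class of the equivalence relation generated by $a(m)\sim b(m)$. Let $\beta$ be the number of blocks. Clarke's $\Omega^{(1)}$ consists of the solutions $y\in T$ of $t+f=0$ at which $F$ has rank $r-\beta$ and has a null row vector with no zero entry. We claim that these are exactly the solutions with $(y,c)\in U^{(1)}$.

By (\ref{eq:labels}), $\sum v_kn_k=0$ if and only if $v$ is constant on each block. So $s=r-\beta$, and each block contains exactly one index greater than $s$. Assumption 1 also gives $\partial_kf_l=-F_{lk}$ where $t+f=0$, and $\partial_kg_l=F_{kl}$ where $t+g=0$. At a solution $y$, each block annihilates the column of ones, so $F$ has rank at most $s$. If $(y,c)\in U^{(1)}$, then the rank is $s$ because $\det P\neq0$, and $xF=0$ by (\ref{eq:three}).

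Conversely, at a point of Clarke's set every block has corank one. Rescale the null row block by block to get $x\in G$. Then all $E_k$ vanish, so $z=x\cdot y$ solves $t+g=0$. The adjugate of a block is a non-zero multiple of its null column times its null row, and so has no zero entry. Hence the leading $s\times s$ minor of $F(y)$ is non-zero. The same minor of $F(z)=\operatorname{diag}(x)F(y)\operatorname{diag}(x)^{-1}$ is equal to it, so $(x,y,c)\in\Gamma$. Exchanging rows and columns handles $\Omega^{(2)}$.

{\bf Landau-Ginzburg models.}
Theorem 4.2 of \cite{Clarke} gives an isomorphism of possibly empty $\Omega$-sets in a wider setting. There, sections of two split bundles define the same Laurent polynomial $W$ on a torus with character lattice $\overline{M}$. Scaling the fibers gives two gradings $\overline{M}\to\mathbf{Z}^r$, whose kernels are the character lattices of the two bases. The degrees of a term of $W$ are standard basis vectors $e_a$ and $e_b$. Clarke's first assumption provides, for each $k$, a term $t_k\chi_{kk}$ with both degrees $e_k$.

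Let $M$ be the quotient of $\overline{M}$ by the $\chi_{kk}$. Both kernels map isomorphically onto $M$, and the difference of the gradings descends to $M$ and defines $n_1,\dotsc,n_r$. The images of the remaining terms form a labelled list $A$ satisfying Assumption 1, and the two sections become $t+f$ and $t+g$. Clarke's second assumption says that $A$ generates $M$. So his theorem follows from Proposition \ref{prop:projections} and the comparison just made.

{\bf Fewer equations.}
The map $\phi$ matches the equations one at a time. So for any $I\subseteq\{1,\dotsc,r\}$, the proof of Theorem \ref{theorem:nef} applies to the zero schemes of the sections of $\bigoplus_{k\in I}\mathcal{L}^{(i)}_k$, with $|I|$ in place of $r$ in the dimension count. When $I$ is a union of blocks, this gives the birationality of the multiple mirror Fanos in \cite[\S 6]{Clarke}.

\begin{thebibliography}{CLS11}
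\footnotesize

\bibitem[BN08]{Batyrev-Nill}
V.~Batyrev and B.~Nill, \emph{Combinatorial aspects of mirror symmetry}, Contemp. Math. 452 (2008), 35--66.

\bibitem[Bor93]{Borisov}
L.~Borisov, \emph{Towards the mirror symmetry for Calabi-Yau complete intersections in Gorenstein toric Fano varieties}, arXiv:alg-geom/9310001.

\bibitem[Cla17]{Clarke}
P.~Clarke, \emph{Birationality and Landau-Ginzburg models}, Comm. Math. Phys. 353 (2017). Numbering follows arXiv:1608.07917.

\bibitem[CLS11]{CLS}
D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, American Mathematical Society, 2011.

\bibitem[FK17]{Favero-Kelly}
D.~Favero and T.~Kelly, \emph{Proof of a conjecture of Batyrev and Nill}, Amer. J. Math. 139 (2017); arXiv:1412.1354.

\bibitem[Gal14]{Galkin}
S.~Galkin, \emph{The conifold point}, arXiv:1404.7388.

\bibitem[Li16]{Li}
Z.~Li, \emph{On the birationality of complete intersections associated to nef-partitions}, Adv. Math. 299 (2016); arXiv:1310.2310.

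\bibitem[Pri20]{Prince}
T.~Prince, \emph{Mutation equivalence of toric Landau-Ginzburg models}, arXiv:2006.01477.

\end{thebibliography}

\end{document}
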